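\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\def\OR{\mathrm{OR}}
\def\cC{\mathcal{C}}

\title{The exact cost of unknown null distributions\\ when identifying simultaneous signals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Features that are non-null in each of several independent studies can be discovered without knowing any null distribution. This paper determines how much power this must cost. Consider the standard mixture model, with any number of studies and likelihood ratios that increase from zero to infinity. If an oracle that knows the model needs false discovery rate $f$ to discover a given fraction of the features, then the best procedure that does not know the nulls needs exactly $1-\kappa+\kappa f$. The constant $\kappa$ is the share of simultaneous signals that cannot be explained as coincidences, and does not depend on signal strength. For two positively associated studies, $1-\kappa$ is the reciprocal of the odds ratio of the signal indicators. An explicit rank procedure with finite-sample error control attains the bound under a positive sharing condition, from dense signals down to polylogarithmically many. A second procedure is shown to be asymptotically optimal for arbitrary heterogeneous alternatives, assuming only stochastic ordering.
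\end{abstract}

\section{\label{sec:intro}Introduction}
Studies of replicability, pleiotropy and genomic integration test the same features in several independent experiments and ask which features are non-null in all of them. Let $T_{id}$ be the test statistic of feature $i=1,\ldots,n$ in sequence $d\in[D]=\{1,\ldots,D\}$, where $n\geq3$ and $D\geq2$. Write $T_i=(T_{i1},\ldots,T_{iD})$, and let $I_i\subseteq[D]$ be the set of sequences in which feature $i$ is non-null. The feature is a simultaneous signal if $I_i=[D]$. A procedure with decisions $\delta_i\in\{0,1\}$ makes $R=\sum_i\delta_i$ discoveries, and the goal is to make $R$ large subject to
\begin{equation}
  \label{eq:fdr}
  \textsc{fdr}=E\left[\frac{\sum_{i:I_i\ne[D]}\delta_i}{1\vee R}\right]\leq\alpha
\end{equation}
for a given $\alpha\in(0,1)$.

Many methods are available when $p$-values can be computed \citep{bogomolov2018,wang2022,deng2023,liu2026}. The usual benchmark is an oracle that knows the joint mixture model and thresholds the local false discovery rate \citep{sun2007,heller2014}.

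Null distributions, however, are often misspecified or unavailable \citep{efron2004}. For one sequence whose null is Gaussian with unknown mean and variance, \citet{roquain2022} found the sparsity at which the Benjamini--Hochberg procedure with known null can still be imitated. With several sequences, agreement between them can replace a model for the null. The irreproducible discovery rate of \citet{li2011} uses this idea through a parametric copula mixture, and \citet{philtron2018} use maximum ranks. Both divide features into reproducible and irreproducible classes.

The closest work is that of \citet{zhao2020}. They bound the false discoveries in a rectangle by a product of marginal survival functions, and obtain asymptotic control of \eqref{eq:fdr} with nonparametric nulls. They leave open whether other region shapes can be used, how to obtain good power when $D>2$, and how to obtain good power when signals are only moderately sparse. Behind these is a more basic question, which does not appear to have been answered: what is the largest power that any procedure can have if it does not know the nulls?

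This paper answers that question. In the standard mixture model, Theorems \ref{thm:cost} and \ref{thm:general} show that the best such procedure at level $\alpha$ discovers the same fraction of features as the oracle at level
\[
1-\frac{1-\alpha}{\kappa},
\]
where $\kappa\in[0,1]$ is an explicit function of the signal proportions. Below the level $1-\kappa$, no procedure can reliably make even one discovery, however strong the signals are. For two sequences whose signal indicators have odds ratio $\OR\geq1$, this critical level is $1/\OR$.

Section \ref{sec:proposed} introduces a rank procedure that permits rejection regions of any shape. Section \ref{sec:theory} derives the optimal power and gives a nonasymptotic guarantee for that procedure. Section \ref{sec:alt} gives a more expensive procedure that is optimal without the standard model. Section \ref{sec:examples} works through examples and Section \ref{sec:disc} discusses limitations. All theorems and propositions are proved in the Appendix.

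\section{\label{sec:proposed}Proposed procedure}
\subsection{Two sequences of test statistics}
The $T_{id}$ are assumed to be independent, with distributions $F_{id}$ on $[-\infty,\infty]$. Write $F\succeq G$ if
\[
F(A)G(L)\geq F(L)G(A)\quad\mbox{whenever the interval $L$ lies to the left of the interval $A$}.
\]
This is the likelihood ratio order. It holds if $dF/dG$ is nondecreasing, as it is for noncentral $|z|$, $\chi^2$ and $F$ statistics and all increasing transformations of them. It implies the stochastic order $F(t,\infty]\geq G(t,\infty]$. Results that also hold when $\succeq$ is replaced by the stochastic order will say so.

\begin{assumption}
  \label{a:order}
  There are distributions $F^0_1,\ldots,F^0_D$ such that $F_{id}=F^0_d$ for $d\notin I_i$ and $F_{id}\succeq F^0_d$ for $d\in I_i$.
\end{assumption}

A possibly randomized procedure is \emph{valid} if \eqref{eq:fdr} holds for every configuration that satisfies Assumption \ref{a:order}. A \emph{structure} $M$ consists of nulls $F^0_d$ and a probability distribution $\nu$ on the tuples $(I,F_1,\ldots,F_D)$ that the assumption allows for one feature. It determines
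\[
P^M=\int F_1\otimes\cdots\otimes F_D\,d\nu,\qquad
Q^M=\int_{I=[D]}F_1\otimes\cdots\otimes F_D\,d\nu .
\]
These are the distribution of the statistics and the part of it due to simultaneous signals. A fixed configuration defines a structure by giving each feature mass $1/n$. The superscript is dropped for the true structure. Marginals of $P$ are written $P_d$ and $P_S$, and $P\phi=\int\phi\,dP$.

For each sequence take a lower half-line $L_d$, which serves as a reference, and an interval $A_d$ to its right. For $S\subseteq[D]$, let $A[S]$ be the box with sides $A_d$ for $d\in S$ and $L_d$ for $d\notin S$. Write $A=A_1\times\cdots\times A_D$.

\begin{proposition}
  \label{prop:two}
  For any structure with $D=2$ and $P(L_1\times L_2)>0$,
  \[
  P(A)-Q(A)\leq\frac{P(A_1\times L_2)P(L_1\times A_2)}{P(L_1\times L_2)}.
  \]
\end{proposition}

This cross ratio is the ABCD background estimate of particle physics \citep[see][]{kasieczka2021}, which is derived there for a background with independent coordinates. Here it is an upper bound for a background made of three kinds of null features. The use of the least significant statistics as a reference follows \citet{storey2004}.

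The bound is applied on a grid of ranks. Fix $\epsilon\in(0,1/2)$, set $n_0=n$ and $n_j=\lfloor(1-\epsilon)n_{j-1}\rfloor$, and let $t_{dj}$ be the $(n-n_j)$th smallest statistic in sequence $d$. Take $L_d=[-\infty,t_{d1}]$. A \emph{cell} is a product of intervals $(t_{dj},t_{d,j+1}]$ with $j\geq1$ and $n_j\geq1$. There are at most $\epsilon^{-1}\log n$ such intervals on each axis. Let $N_S$ be the number of $T_i$ in $A[S]$, and let $N(A)=N_{[D]}$. Define confidence limits for a count $x$ by
\[
\underline{x}=(\sqrt{x}-\tau)_+^2,\quad
\overline{x}=(\sqrt{x}+\tau)^2,\quad
\tau=\sqrt{2D}+\left[\log\{6n(2n+1)^{2D}/\alpha\}\right]^{1/2}.
\]
For $D=2$, Proposition \ref{prop:two} suggests
\begin{equation}
  \label{eq:m2}
  \hat m(A)=\underline{N}_{\{1,2\}}-\overline{N}_{\{1\}}\overline{N}_{\{2\}}/\underline{N}_\emptyset .
\end{equation}
Let $\hat B(A)=\underline{\hat m(A)\vee0}$, or zero if $\underline{N}_\emptyset=0$, and let $\alpha_n=\alpha(1-1/n)$. The proposed procedure discovers the features in a union of cells $W$ chosen to
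\begin{equation}
  \label{eq:proposed}
  \mbox{maximize }\sum_{A\subseteq W}N(A)\quad\mbox{subject to}\quad
  \sum_{A\subseteq W}\hat B(A)\geq(1-\alpha_n)\sum_{A\subseteq W}N(A).
\end{equation}
It depends only on ranks. For fixed $D$ it can be computed in polynomial time by dynamic programming over the total count.

\subsection{More than two sequences of test statistics}
For a vector $r$ write $r^S=\prod_{d\in S}r_d$, and for an array $p=(p_J)_{J\subseteq[D]}$ define
\[
m_S(p,r)=\sum_{J\subseteq S}p_J(-r)^{S\setminus J}.
\]

\begin{proposition}
  \label{prop:many}
  For any structure, let $p_S=P(A[S])$, suppose $p_\emptyset>0$, and set $r_d=F^0_d(A_d)/F^0_d(L_d)$. Then
  \[
  m_S(p,r)\geq0\mbox{ for all }S\subseteq[D],\qquad Q(A)\geq m_{[D]}(p,r).
  \]
  If every $A_d$ is an upper half-line, the stochastic order suffices.
\end{proposition}

With known nulls and complementary half-lines $L_d$ and $A_d$, the polynomial $m_{[D]}$ gives the estimator of \citet{liu2026}. Here $r$ is unknown, but the inequalities for $|S|=1$ say that $r_d\leq p_{\{d\}}/p_\emptyset$. Set $\hat r_d=\overline{N}_{\{d\}}/\underline{N}_\emptyset$. Let $\tilde N_S$ equal $\underline{N}_S$ when $D-|S|$ is even and $\overline{N}_S$ when it is odd, and define
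\begin{equation}
  \label{eq:mD}
  \hat m(A)=\min_{0\leq r\leq\hat r}m_{[D]}(\tilde N,r).
\end{equation}
The objective is affine in each $r_d$, so only the $2^D$ vertices need to be checked. For $D=2$ this is \eqref{eq:m2}. The procedure is again \eqref{eq:proposed}.

\begin{theorem}
  \label{thm:valid}
  Under Assumption \ref{a:order}, with probability at least $1-\alpha/n$ every cell $A$ contains at least $\hat B(A)$ simultaneous signals. In particular, procedure \eqref{eq:proposed} is valid for every $n$ and $D$.
\end{theorem}

\section{\label{sec:theory}Theoretical properties}
\subsection{A bound for all procedures}
Power is studied when the features are sampled independently from a structure, so that the $T_i$ are independent with distribution $P$. It is measured by the number of discoveries made with high probability, because expected power can be inflated by occasionally rejecting everything. For $0<v\leq1$ define
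\begin{equation}
  \label{eq:curves}
  f(v)=\inf_{\phi}\left(1-\frac{Q\phi}{v}\right),\qquad
  f^*(v)=\inf_{\phi}\sup_{M:P^M=P}\left(1-\frac{Q^M\phi}{v}\right),
\end{equation}
where $\phi$ ranges over measurable functions with $0\leq\phi\leq1$ and $P\phi=v$. Scaling $\phi$ shows that both curves are nondecreasing. The first is the marginal false discovery rate at which the oracle discovers a fraction $v$ of the features. The second accounts for every structure that produces the same data.

\begin{proposition}
  \label{prop:converse}
  Let $0<k\leq n$. If a valid procedure has $\Pr(R\geq k)=\beta>0$, then $\beta f^*(\beta k/n)\leq\alpha$. This holds for either order.
\end{proposition}

Section \ref{sec:alt} shows that this bound is asymptotically attained for every $P$ with continuous marginals. The cost of unknown nulls is therefore the gap between $f^*$ and $f$.

\subsection{The cost of unknown nulls}
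The gap can be computed in the standard model of replicability analysis.

\begin{assumption}
  \label{a:standard}
  The set $I$ has distribution $\pi=(\pi_S)$, with $\pi_\emptyset>0$ and $\pi_{[D]}>0$. Each $F^0_d$ is continuous. The non-null statistics in sequence $d$ have a common distribution $F^1_d$, with nondecreasing density $\ell_d=dF^1_d/dF^0_d$.
\end{assumption}

Consider all ways of writing $I$, in distribution, as $J\cup\Xi$, where the random set $J$ and the events $\{1\in\Xi\},\ldots,\{D\in\Xi\}$ are mutually independent. The set $\Xi$ represents signals that arise separately in each sequence. A simultaneous signal with $J\ne[D]$ is then a coincidence. Define
\begin{equation}
  \label{eq:kappa}
  \kappa=\min_{(J,\Xi)}\frac{\Pr(J=[D])}{\Pr(I=[D])}.
\end{equation}

\begin{theorem}
  \label{thm:cost}
  Suppose Assumption \ref{a:standard} holds.
  \begin{enumerate}
  \item[(a)] For either order, $f^*(v)\geq1-\kappa+\kappa f(v)$ for all $v$.
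  \item[(b)] If each $\ell_d$ has essential infimum $0$ and essential supremum $\infty$, then for the likelihood ratio order
  \[
  f^*(v)=1-\kappa+\kappa f(v),\qquad0<v\leq1,
  \]
  and for either order $f^*(0+)=1-\kappa$.
  \end{enumerate}
\end{theorem}

Part (a) holds because the signals in $\Xi$ can be absorbed into the nulls. Lower bounds from two readings of one mixture are also used by \citet{roquain2022}. Part (b) says that no other reading of the data is worse, even among structures with heterogeneous alternatives and correlated effect sizes. It uses the tails of the likelihood ratio, as \citet{jochmans2017} do to identify two-component mixtures, which are generally not identified from two measurements \citep{hall2003}.

The theorem shows that the optimal regions remain the level sets of the local false discovery rate, and only their calibration changes. Together with Proposition \ref{prop:converse}, it also shows that for every $n$ and every valid procedure,
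\begin{equation}
  \label{eq:floor}
  (1-\kappa)\Pr(R\geq1)\leq\alpha.
\end{equation}
If $\ell_d$ has a positive infimum, part of $F^1_d$ is a copy of $F^0_d$, and this part is not identifiable even with known nulls \citep{genovese2004}. Relabeling it as null leaves $P$ and $f^*$ unchanged and makes the infimum zero, so (b) then applies to the relabeled model.

\begin{proposition}
  \label{prop:kappa}
  Let $\cC=\{c\in\mathbb{R}^D:m_S(\pi,c)\geq0\mbox{ for all }S\}$ and $c^*_d=\pi_{\{d\}}/\pi_\emptyset$.
  \begin{enumerate}
  \item[(a)] $\kappa=\min\{m_{[D]}(\pi,c):c\in\cC,\,c\geq0\}/\pi_{[D]}$. If $c^*\in\cC$, it is a minimizer.
  \item[(b)] If $D=2$, then $\kappa=(1-1/\OR)_+$, where $\OR=\pi_\emptyset\pi_{\{1,2\}}/(\pi_{\{1\}}\pi_{\{2\}})\in(0,\infty]$.
  \item[(c)] Suppose $\pi_S\propto\exp(\sum_{B\subseteq S}\gamma_B)$ with $\gamma_B\geq0$ for $|B|\geq2$. Select each $B$ with $|B|\geq2$ independently with probability $1-e^{-\gamma_B}$. Then $\kappa$ is the probability that the selected sets cover $[D]$.
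  \end{enumerate}
  Assumption \ref{a:positive} below holds in case (b) when $\OR\geq1$, and in case (c).
\end{proposition}

\subsection{Power of the proposed procedure}
Procedure \eqref{eq:proposed} attains the bound when signals are positively shared in the following sense. For $D=2$ this covers every model with $\kappa>0$.

\begin{assumption}
  \label{a:positive}
  $c^*\in\cC$, and $\Pr(I\supseteq S\cup\{d\})\geq\Pr(I\supseteq S)\Pr(d\in I)$ for all $S$ and $d$.
\end{assumption}

Let $q_d$ be the $2\epsilon$ quantile of $P_d$, and let $\lambda=\max_dF^1_d[-\infty,q_d]/(2\epsilon)\leq1$. This measures how much the alternatives contaminate the reference sets. It tends to zero with $\epsilon$ when every $\ell_d$ has essential infimum zero.

\begin{theorem}
  \label{thm:power}
  Suppose Assumptions \ref{a:standard} and \ref{a:positive} hold. There is a constant $C_0$, depending only on $D$ and a lower bound for $\pi_\emptyset$, with the following property. If
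  \[
  \tau^2\epsilon^{-D-3}(\log n)^D\leq k\leq n
  \quad\mbox{and}\quad
  1-\kappa+\kappa f(k/n)\leq\alpha-C_0(\epsilon+\lambda),
  \]
  then procedure \eqref{eq:proposed} makes at least $(1-C_0\epsilon)k$ discoveries with probability at least $1-\alpha/n$.
\end{theorem}

No lower bound is placed on any signal proportion, and no smoothness is assumed. Proposition \ref{prop:converse} and Theorem \ref{thm:cost}(a) are also nonasymptotic. When $\epsilon+\lambda$ is small, the upper and lower bounds thus agree throughout the dense, moderately sparse and sparse regimes.

\section{\label{sec:alt}Alternative procedure}
\subsection{Methodology and theoretical properties}
Procedure \eqref{eq:proposed} uses only some of the restrictions that the data place on the nulls. Using all of them removes the need for Assumptions \ref{a:standard} and \ref{a:positive}. In this section $\succeq$ may be either order. The condition $I=[D]$ may also be replaced, in \eqref{eq:fdr} and in $Q^M$, by any condition on $I$. Requiring $|I|\geq u$ gives the partial conjunction problem of \citet{benjamini2008}. Proposition \ref{prop:converse} and its proof are unchanged.

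Let $K=\lceil n^{1/(2D)}\rceil$ and cut each axis at the statistics of rank $\lceil jn/K\rceil$, $j=1,\ldots,K-1$. This partitions the sample space into at most $K^D$ boxes $A$. With $\hat P$ the empirical distribution and $\eta=2\tau(K^D/n)^{1/2}$, define
\[
\hat{\mathcal M}=\Big\{M:\sum_A|\hat P(A)-P^M(A)|\leq\eta\Big\}.
\]
The procedure takes the worst case over this confidence set, in the manner of \citet{berger1994}. Among functions $0\leq\phi\leq1$ that are constant on each box, choose $\hat\phi$ to
\begin{equation}
  \label{eq:alt}
  \mbox{maximize }\hat P\phi\quad\mbox{subject to}\quad
  Q^M\phi\geq(1-\alpha_n)\hat P\phi+3\eta\mbox{ for all }M\in\hat{\mathcal M}.
\end{equation}
Each feature is then discovered independently with probability $\hat\phi(T_i)$. Nothing is discovered if $\hat{\mathcal M}$ is empty or \eqref{eq:alt} is infeasible.

\begin{theorem}
  \label{thm:general}
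  Procedure \eqref{eq:alt} is valid for every $n$ and $D$. If the features are sampled from any fixed structure for which $P$ has continuous marginals, and $f^*(v)<\alpha$, then $\Pr(R\geq v'n)\rightarrow1$ for every $v'<v$.
\end{theorem}

Mixing functions $\phi$ shows that $vf^*(v)$ is convex. Hence for every $\alpha\ne f^*(0+)$, the sets $\{v:f^*(v)<\alpha\}$ and $\{v:f^*(v)\leq\alpha\}$ have the same supremum, taken to be zero if they are empty. By Proposition \ref{prop:converse} and Theorem \ref{thm:general}, this is the supremum of the fractions that valid procedures can discover with probability tending to one. The single procedure \eqref{eq:alt} attains it for all such $P$.

If some nulls are known, the structures can be restricted to those with the given nulls. Proposition \ref{prop:converse} and Theorems \ref{thm:cost} and \ref{thm:general} then hold by the same proofs, with $c_d=0$ in Proposition \ref{prop:kappa}(a) for each known null. If all are known, $\kappa=1$ and the oracle curve is attained in the setting of Theorem \ref{thm:cost}(b) with the likelihood ratio order. The loss in that theorem is thus due entirely to the nulls, and none of it comes from estimating the proportions or the alternatives.

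\subsection{Issues}
Problem \eqref{eq:alt} is a linear program with infinitely many constraints, and no efficient algorithm for it is given here. Its power guarantee is for a fixed structure and does not cover sparse sequences of models. Procedure \eqref{eq:proposed} has neither drawback, but for $D>2$ its optimality is proved only under Assumption \ref{a:positive}.

\section{\label{sec:examples}Examples}
\textit{Example 1.} Take $D=2$ and $\OR\geq1$ in the setting of Theorem \ref{thm:cost}(b), and let $s_d=\Pr(d\in I)$. For upper half-lines $A_d$,
\[
P(A)=P_1(A_1)P_2(A_2)+(\pi_{\{1,2\}}-s_1s_2)\prod_{d=1}^2\{F^1_d(A_d)-F^0_d(A_d)\},
\]
and the $d$th factor of the last product is at most $P_d(A_d)/s_d$. The population bound $P_1(A_1)P_2(A_2)/P(A)$ of \citet{zhao2020} is therefore at least $s_1s_2/\pi_{\{1,2\}}$. If
\[
(\pi_\emptyset,\pi_{\{1\}},\pi_{\{2\}},\pi_{\{1,2\}})=(0.70,0.05,0.05,0.20),
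\]
this equals $0.3125$, so at $\alpha=0.05$ their procedure discovers a vanishing fraction of the features. The true critical level is $1/\OR=1/56$. With $\epsilon=1/\log n$, procedure \eqref{eq:proposed} asymptotically matches the oracle at a level of about $0.033$.

\textit{Example 2.} If the proportions are $(0.91,0.04,0.04,0.01)$, simultaneous signals are four times as common as under independence, yet $1/\OR\approx0.176$. By \eqref{eq:floor}, any valid procedure at $\alpha=0.05$ discovers nothing with probability above $0.71$, for every $n$ and every signal strength. Knowing one of the two nulls does not help, because the minimum in Proposition \ref{prop:kappa}(a) can be attained with $c_1=0$ when $D=2$.

\textit{Example 3.} Let the statistics be unknown increasing transformations of $|Z_{id}|$, where $Z_{id}$ is N$(0,1)$ under the null and N$(\mu_n,1)$ otherwise, and $\mu_n\rightarrow\infty$ at any rate. Let $\pi$ vary with $n$ subject to Assumption \ref{a:positive}, with $\pi_\emptyset$ bounded below, and take $\epsilon=1/\log n$. For large $n$, $\lambda\leq e^{-\mu_n^2/2}\cosh(\mu_n)/\pi_\emptyset\rightarrow0$, and Theorem \ref{thm:power} applies for $k\geq(\log n)^{2D+5}$. For $D=2$, the gap to the oracle curve vanishes whenever $\OR\rightarrow\infty$.

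\textit{Example 4.} Let $D=3$ and $\pi_S\propto a^{|S|}\theta^{(|S|-1)_+}$ with $a>0$ and $\theta>1$, so that each pair of signal indicators is positively correlated. Then $m_S(\pi,c^*)/\pi_\emptyset$ equals $a^2(\theta-1)$ for pairs and $a^3(\theta-1)(\theta-2)$ for $S=[3]$. Thus $\kappa=(1-1/\theta)(1-2/\theta)$ for $\theta\geq2$. For $\theta<2$, $m_{[3]}$ vanishes somewhere on the segment from $0$ to $c^*$, where the other $m_S$ are nonnegative by \eqref{eq:taylor}. Then $\kappa=0$, and the data could have come from a model with no simultaneous signals.

\textit{Example 5.} Correlated effect sizes violate Assumption \ref{a:standard}. For two sequences there is still an explicit answer whenever the observed density is totally positive.

\begin{proposition}
  \label{prop:tp2}
  Let $P$ have a positive, twice continuously differentiable density $p$ on $[0,\infty)^2$ with $\partial_x\partial_y\log p\geq0$. Then $P$ arises from a structure, and for the likelihood ratio order
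  \[
  f^*(v)=\inf_\phi\frac{P(\omega\phi)}{v},\qquad
  \omega(x,y)=\frac{p(x,0)p(0,y)}{p(x,y)p(0,0)},
  \]
  with $\phi$ as in \eqref{eq:curves}.
\end{proposition}

The reciprocal odds ratio function $\omega$ thus plays the role of the local false discovery rate when the nulls are unknown.

\section{\label{sec:disc}Discussion}
Theorem \ref{thm:valid} tolerates two kinds of dependence across features. First, independence and Assumption \ref{a:order} need only hold conditionally on latent variables, such as a batch effect that shifts a whole study. Second, suppose the vectors $T_i$, each with independent coordinates, split into $\chi$ groups of independent vectors. H\"older's inequality, used as in \citet{janson2004}, replaces the moment bound in the proof of Lemma \ref{lem:conc} by $\exp\{\mu(e^{\chi t}-1)/\chi\}$. The theorem then holds with $\tau$ multiplied by $\sqrt\chi$.

Several limitations remain. The null is assumed to be common to the features within a sequence, whereas \citet{zhao2020} allow it to vary under an averaging condition. Under the stochastic order alone, the optimal curve is characterized and attained and its critical level is explicit, but no closed form is given for the rest of the curve. Finally, the limits based on $\tau$ were chosen for their proofs and are likely to be conservative at moderate $n$. Their numerical performance has not been studied.

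\appendix

\section{Proof of Propositions \ref{prop:two} and \ref{prop:many}}
Stochastic ordering gives $F^0_d(L_d)\geq P_d(L_d)>0$, so $r_d$ is defined. Let $h_d=1_{A_d}-r_d1_{L_d}$. Then $F^0_dh_d=0$, and $0\leq Fh_d\leq F(A_d)$ whenever $F\succeq F^0_d$. If $A_d$ is an upper half-line, the last statement needs only $F(A_d)\geq F^0_d(A_d)$ and $F(L_d)\leq F^0_d(L_d)$. Expanding the product shows that
\begin{equation}
  \label{eq:product}
  m_S(p,r)=\int\prod_{d\in S}F_dh_d\prod_{d\notin S}F_d(L_d)\,d\nu\geq0.
\end{equation}
For $S=[D]$ the integrand vanishes unless $I=[D]$, and it is at most $\prod_dF_d(A_d)$. This proves Proposition \ref{prop:many}. Proposition \ref{prop:two} follows from the identity
\begin{equation}
  \label{eq:det}
  p_\emptyset m_{\{1,2\}}(p,r)=p_\emptyset p_{\{1,2\}}-p_{\{1\}}p_{\{2\}}+m_{\{1\}}(p,r)\,m_{\{2\}}(p,r).
\end{equation}

\section{Proof of Theorem \ref{thm:valid}}
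\begin{lemma}
  \label{lem:conc}
  Given at most $n$ independent random points of $[-\infty,\infty]^D$, let $N(B)$ count those in $B$ and let $\mu(B)=EN(B)$. With probability at least $1-\alpha/(3n)$, every box $B$ satisfies $|\sqrt{N(B)}-\sqrt{\mu(B)}|\leq\tau$.
\end{lemma}

To prove the lemma, first fix a box. Then $Ee^{tN}\leq\exp\{\mu(e^t-1)\}$ for all real $t$. Take $e^t=\sqrt{x/\mu}$ and use $\log y\geq1-1/y$. Markov's inequality bounds $\Pr(N\geq x)$ for $x>\mu$, and $\Pr(N\leq x)$ for $x<\mu$, by $\exp\{-(\sqrt x-\sqrt\mu)^2\}$. The case $x=0$ follows by a limit and $\mu=0$ is trivial. Hence $\Pr(|\sqrt N-\sqrt\mu|>s)\leq2e^{-s^2}$.

Cutting at the quantiles of the marginals of $\mu$ divides each axis into at most $2n+1$ intervals, each of which is a single point or has marginal mass at most one. At most $(2n+1)^{2D}$ boxes have sides that are unions of these intervals. A union bound with $s=\tau-\sqrt{2D}$ covers all of them with the stated probability. Any box lies between two such boxes, the smaller possibly empty, whose $\mu$-masses differ by at most $2D$. This adds at most $\sqrt{2D}$ to the deviation and proves the lemma.

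Apply the lemma to all features and to the simultaneous signals, and suppose both conclusions hold. Consider a cell $A$. There is nothing to prove if $\underline{N}_\emptyset=0$. Otherwise $\underline{N}_S\leq np_S\leq\overline{N}_S$ for all $S$, so the vector $r$ of Proposition \ref{prop:many} satisfies $0\leq r\leq\hat r$, and
\[
\hat m(A)\leq m_{[D]}(\tilde N,r)\leq nm_{[D]}(p,r)\leq nQ(A).
\]
The number of simultaneous signals in $A$ is at least $\underline{nQ(A)}\geq\hat B(A)$. On this event the false discovery proportion of \eqref{eq:proposed} is at most $\alpha_n$, so $\textsc{fdr}\leq\alpha_n+\alpha/n=\alpha$.

\section{Proof of Proposition \ref{prop:converse}}
Define
\[
\phi(x)=\frac1n\sum_{i=1}^nE\left[\frac{k\,\delta_i1(R\geq k)}{1\vee R}\,\Big|\,T_i=x\right].
\]
Then $0\leq\phi\leq1$ and $P\phi=\beta k/n$, and $\phi$ depends only on the procedure and on $P$. Sample the features from any $M$ with $P^M=P$. Given all the statistics and any external randomization, feature $i$ is a simultaneous signal with probability $(dQ^M/dP)(T_i)$. Therefore
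\[
P\phi-Q^M\phi=\frac kn\,E_M\left[\frac{\sum_{i:I_i\ne[D]}\delta_i}{1\vee R}1(R\geq k)\right]\leq\frac{k\alpha}{n},
\]
where validity is applied conditionally on the sampled configuration. Dividing by $P\phi$ and taking the supremum over $M$ gives $f^*(\beta k/n)\leq\alpha/\beta$.

\section{Proof of Proposition \ref{prop:kappa}}
Writing $-r'=-r+(r-r')$ and expanding gives
\begin{equation}
  \label{eq:taylor}
  m_S(p,r')=\sum_{J\subseteq S}m_J(p,r)(r-r')^{S\setminus J}.
\end{equation}
It follows that
\begin{equation}
  \label{eq:down}
  c\in\cC\mbox{ and }c'\leq c\quad\mbox{imply}\quad c'\in\cC\mbox{ and }m_{[D]}(\pi,c')\geq m_{[D]}(\pi,c).
\end{equation}

Since $\pi_\emptyset>0$, any decomposition has $\Pr(d\in\Xi)=c_d/(1+c_d)$ for some finite $c_d\geq0$. If $J$ has distribution $\pi^*$, then $J\cup\Xi$ has distribution $\pi$ exactly when
\[
\pi_S=\sum_{B\subseteq S}\frac{\pi^*_B}{(1+c)^{[D]\setminus B}}\,c^{S\setminus B}\quad\mbox{for all }S.
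\]
By \eqref{eq:taylor} with $r'=0$, the unique solution of this triangular system is
\begin{equation}
  \label{eq:pistar}
  \pi^*_S=m_S(\pi,c)(1+c)^{[D]\setminus S}.
\end{equation}
Summing the system over $S$ shows that the solution has total mass one. It is nonnegative exactly when $c\in\cC$. Every $c\in\cC$ satisfies $c\leq c^*$, so the minimum exists by compactness. Together with \eqref{eq:down}, this proves (a).

For (b), apply \eqref{eq:det} to $\pi$. As $c$ ranges over $0\leq c\leq c^*$, the product $m_{\{1\}}m_{\{2\}}$ ranges over $[0,\pi_{\{1\}}\pi_{\{2\}}]$, and it does so even with $c_1=0$. The smallest nonnegative value of $m_{\{1,2\}}$ is thus $\Delta_+/\pi_\emptyset$, where $\Delta=\pi_\emptyset\pi_{\{1,2\}}-\pi_{\{1\}}\pi_{\{2\}}$. Since $\Delta$ equals both $\pi_\emptyset m_{\{1,2\}}(\pi,c^*)$ and the covariance of the two signal indicators, Assumption \ref{a:positive} holds when $\OR\geq1$.

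For (c), let $w_B=e^{\gamma_B}-1$ and expand as in the random-cluster representation \citep{fk1972}. Since $c^*_d=e^{\gamma_{\{d\}}}$, inclusion--exclusion gives
\[
\frac{m_S(\pi,c^*)}{\pi_\emptyset(c^*)^S}
=\sum_{J\subseteq S}(-1)^{|S\setminus J|}\prod_{B\subseteq J,\,|B|\geq2}(1+w_B)
=\sum_{\mathcal H}\prod_{B\in\mathcal H}w_B\geq0,
\]
where $\mathcal H$ runs over the families of sets of size at least two whose union is $S$. Hence $c^*\in\cC$. Taking $S=[D]$ and dividing by $\prod_{|B|\geq2}(1+w_B)$ gives the covering probability. Finally, $\pi_{S\cup J}\pi_{S\cap J}\geq\pi_S\pi_J$. Under this condition increasing events are nonnegatively correlated \citep{fkg1971}, which gives the rest of Assumption \ref{a:positive}.

\section{Proof of Theorem \ref{thm:cost}}
Take a minimizer $c$ in Proposition \ref{prop:kappa}(a). Let $M^*$ be the structure with signal proportions \eqref{eq:pistar}, alternatives $F^1_d$, and nulls
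\begin{equation}
  \label{eq:lf}
  G_d=(F^0_d+c_dF^1_d)/(1+c_d).
\end{equation}
Then $F^1_d\succeq G_d$. In the true model, conditionally on $J$, the statistics are independent with distributions $F^1_d$ for $d\in J$ and $G_d$ otherwise. Hence $P^{M^*}=P$ and $Q^{M^*}=\kappa Q$, which proves (a).

For (b), let $M$ be any structure with $P^M=P$, and now let $G_d$ denote its nulls. It suffices for the equality to show that $Q^M\geq\kappa Q$.

Choose lower half-lines $L_{dj}$ with $F^0_d(L_{dj})=1/j$. Because $\ell_d$ has essential infimum zero, $F^1_d(L_{dj})/F^0_d(L_{dj})\rightarrow0$. Also $G_d(L_{dj})\geq P_d(L_{dj})\geq\pi_\emptyset F^0_d(L_{dj})$. Thus along one subsequence, $F^0_d(L_{dj})/G_d(L_{dj})$ has a finite limit $a_d$ for every $d$. Call an interval $A_d$ admissible if $F^1_d(A_d)>0$ and it lies to the right of some $L_{dj}$. For such an interval define
\[
c_d(A_d)=\frac{a_dG_d(A_d)-F^0_d(A_d)}{F^1_d(A_d)}.
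\]

Let $A$ be a box with admissible sides, and write $c(A)$ for the vector of these values. Apply Proposition \ref{prop:many} to $M$ with reference sets $L_{dj}$, so that $r_d=G_d(A_d)/G_d(L_{dj})$. Along the subsequence, the functions $h_d=1_{A_d}-r_d1_{L_{dj}}$ satisfy
\[
F^1_dh_d\rightarrow F^1_d(A_d),\qquad F^0_dh_d\rightarrow-c_d(A_d)F^1_d(A_d).
\]
The array $p$ depends only on $P$, and the equality in \eqref{eq:product} holds for any $r$. It can therefore be evaluated in the true model, which gives
\[
\frac{m_S(p,r)}{\prod_{d\notin S}F^0_d(L_{dj})}\rightarrow m_S\{\pi,c(A)\}\prod_{d\in S}F^1_d(A_d),
\]
because the terms with $I\not\subseteq S$ vanish in the limit. Consequently
\begin{equation}
  \label{eq:limit}
  c(A)\in\cC,\qquad Q^M(A)\geq m_{[D]}\{\pi,c(A)\}\prod_dF^1_d(A_d).
\end{equation}

Some coordinates of $c(A)$ may be negative, so Proposition \ref{prop:kappa}(a) does not yet apply. Let $H_{dj}$ be upper half-lines with $F^0_d(H_{dj})=1/j$, $j\geq2$. They are admissible, and since $\ell_d$ is unbounded,
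\[
c_d(H_{dj})\geq-F^0_d(H_{dj})/F^1_d(H_{dj})\rightarrow0.
\]
Replace $A_d$ by $H_{dj}$ wherever $c_d(A_d)<0$. By \eqref{eq:limit} and \eqref{eq:down}, $\cC$ contains the vector that equals $-F^0_d(H_{dj})/F^1_d(H_{dj})$ in those coordinates and $c_d(A_d)$ in the others. As $\cC$ is closed, $c(A)\vee0\in\cC$. Using \eqref{eq:down} again,
\[
m_{[D]}\{\pi,c(A)\}\geq m_{[D]}\{\pi,c(A)\vee0\}\geq\kappa\pi_{[D]}.
\]
With \eqref{eq:limit} this gives $Q^M(A)\geq\kappa Q(A)$. Every box of positive $Q$-measure is, up to a $Q$-null set, an increasing union of boxes with admissible sides. The inequality therefore holds for all boxes, and hence for all Borel sets.

Under the stochastic order, the same argument applies to products of admissible upper half-lines. For $H_j=\prod_dH_{dj}$ it gives $f^*\{P(H_j)\}\leq1-\kappa Q(H_j)/P(H_j)$. Since $P(H_j)\rightarrow0$ and $Q(H_j)/P(H_j)\rightarrow1$, part (a) shows that $f^*(0+)=1-\kappa$ for either order.

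\section{Proof of Theorem \ref{thm:power}}
Constants $C$ depend only on $D$ and the lower bound for $\pi_\emptyset$, and not on $C_0$. The hypothesis forces $\epsilon\leq1/C_0$, so $\epsilon$ may be assumed small. Transform each $P_d$ to the uniform distribution on $(0,1)$, which almost surely preserves the ranks. Then $F^0_d$ has density at most $1/\pi_\emptyset$, and $F^1_d$ has a nondecreasing density. Work on the event of Lemma \ref{lem:conc} with $\mu=nP$. For every box $B$,
\begin{equation}
  \label{eq:err}
  \underline{N}(B),\ N(B)\mbox{ and }\overline{N}(B)\mbox{ are within }\epsilon nP(B)+8\tau^2/\epsilon\mbox{ of }nP(B).
\end{equation}

\textit{Step 1: a comparison of measures.} Call $U$ increasing if $x\in U$ and $y\geq x$ imply $y\in U$. Let $\Lambda_S=P_S\otimes\bigotimes_{d\notin S}P_d$ and $\Lambda=\sum_S\Lambda_S$, so that $Q\leq P\leq\Lambda$. Let $F_J$ be the distribution of $T_i$ given $I_i=J$. Then $\Lambda_S$ is a mixture of the $F_J$. By Assumption \ref{a:positive}, the weight of $F_J$ is at most
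\[
\Pr(I\supseteq J\cap S)\prod_{d\in J\setminus S}\Pr(d\in I)\leq\Pr(I\supseteq J).
\]
For increasing $U$ and $J\subseteq J'$, stochastic ordering gives $F_J(U)\leq F_{J'}(U)$. Hence
\begin{equation}
  \label{eq:decouple}
  \Lambda_S(U)\leq\sum_J\sum_{J'\supseteq J}\pi_{J'}F_{J'}(U)\leq2^DP(U).
\end{equation}

\textit{Step 2: approximating the oracle region by cells.} The function
\[
q=\frac{dQ}{dP}=\frac{\pi_{[D]}\ell^{[D]}}{\sum_S\pi_S\ell^S}
\]
is nondecreasing in each coordinate. Choose $t$ and $z$ so that the increasing set $W_0=\{q>t\}\cup\{q\geq t,\,x_1>z\}$ has $P(W_0)=k/n$. By the Neyman--Pearson lemma, $nQ(W_0)=\{1-f(k/n)\}k$.

Let $b=\tau^2\epsilon^{-D-2}$, so that $b\leq\epsilon k$. By Lemma \ref{lem:conc}, an interval of one axis containing $x\geq\epsilon b$ statistics has length between $(1-\epsilon)^2x/n$ and $(1+\epsilon)^2x/n$. In particular, the length of $L_d$ lies in $[\epsilon/2,2\epsilon]$. Call $(t_{dj},t_{d,j+1}]$ regular if $n_j\geq b$, and call a cell regular if its sides are. A regular interval contains $\lceil\epsilon n_j\rceil$ statistics and has at least $n_j/2$ above it. Its length $u_d$ therefore satisfies
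\begin{equation}
  \label{eq:length}
  \epsilon b/(2n)\leq u_d\leq s(1-t_{d,j+1}),\qquad s=16\epsilon.
\end{equation}
The part of each axis above $L_d$ and all regular intervals contains fewer than $b$ statistics, and so has length at most $4b/n$.

Let $W$ be the union of the regular cells that meet $W_0$. Since $W_0$ is increasing and $F_J$ is a product measure, $F_J(W_0\cap\{x_d\in L_d\})\leq F^0_d(L_d)F_J(W_0)$. Thus
\begin{equation}
  \label{eq:inner}
  P(W_0\setminus W)\leq\frac{2D\epsilon}{\pi_\emptyset}P(W_0)+\frac{4Db}{n}\leq\frac{C\epsilon k}{n}.
\end{equation}

For an increasing set $U$, let $U'$ consist of the points that enter $U$ when $x_d$ is replaced by $1-(1-x_d)/(1+s)$. This set is increasing and contains $U$. Each section of $U$ in direction $d$ is an upper interval, of length $\psi$ say, and the corresponding section of $U'$ has length at most $(1+s)\psi$. Its $F^1_d$-mass grows by a factor of at most $1+s$, since the density is nondecreasing. Its $F^0_d$-mass grows by at most $s\psi/\pi_\emptyset$. By \eqref{eq:decouple},
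\[
P(U')\leq(1+s)P(U)+s\pi_\emptyset^{-1}\Lambda_{[D]\setminus\{d\}}(U)\leq(1+C\epsilon)P(U).
\]
Enlarge $W_0$ in this way once in each direction. By \eqref{eq:length}, the resulting increasing set contains $W$. Therefore
\begin{equation}
  \label{eq:outer}
  P(W)\leq(1+C\epsilon)k/n,\qquad\Lambda(W)\leq Ck/n.
\end{equation}

\textit{Step 3: the bound in one regular cell $A$.} Use the structure $M^*$ given by \eqref{eq:pistar} and \eqref{eq:lf} with $c=c^*$. It has $\pi^*_\emptyset\geq\pi_\emptyset$, $\pi^*_{[D]}=\kappa\pi_{[D]}$, and $\pi^*_{\{d\}}=0$ for every $d$. Set
\[
g_d=G_d(L_d),\qquad y_d=u_d/g_d,\qquad r^*_d=G_d(A_d)/g_d\leq y_d/\pi_\emptyset .
\]
Here $g_d\geq P_d(L_d)\geq\epsilon/2$. Since $F^1_d$ has a nondecreasing density and $L_d\subseteq(0,2\epsilon]$, also $F^1_d(L_d)\leq\lambda P_d(L_d)\leq\lambda g_d$. Computing $p_S=P(A[S])$ under $M^*$ gives
\begin{equation}
  \label{eq:pS}
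  p_\emptyset\geq\pi_\emptyset g^{[D]},\qquad
  p_{\{d\}}\leq y_dg^{[D]},\qquad
  p_S\,y^{[D]\setminus S}\leq\Lambda_S(A).
\end{equation}
Under $M^*$, any feature that is non-null in sequence $d$ is non-null in another sequence, which contributes a factor $\lambda$ to \eqref{eq:product}. Hence
\[
p_{\{d\}}-r^*_dp_\emptyset\leq\lambda\sum_{J\ni d}\pi^*_JF^1_d(A_d)\,g^{[D]\setminus\{d\}}\leq\lambda y_dg^{[D]}.
\]
Both $ng^{[D]}$ and $ny_dg^{[D]}$ are at least $2^{-D}\tau^2/\epsilon^2$, by $n\geq b$ and \eqref{eq:length}. Then \eqref{eq:err} and \eqref{eq:pS} give $\underline{N}_\emptyset\geq(1-C\epsilon)np_\emptyset>0$ and
\[
\hat r_d\leq r^*_d+C(\epsilon+\lambda)y_d\leq Cy_d.
\]

Take any $0\leq r\leq\hat r$. Replacing $r$ by $r\wedge r^*$ changes $r^{[D]\setminus S}$ by at most $C(\epsilon+\lambda)y^{[D]\setminus S}$. By \eqref{eq:pS}, it changes $m_{[D]}(p,r)$ by at most $C(\epsilon+\lambda)\Lambda(A)$. Next, \eqref{eq:taylor} and \eqref{eq:product} give
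\[
m_{[D]}(p,r\wedge r^*)\geq m_{[D]}(p,r^*)
=\kappa\pi_{[D]}\prod_d\{F^1_d(A_d)-r^*_dF^1_d(L_d)\}
\geq\kappa Q(A)-C\lambda\Lambda(A).
\]
The last step holds because each factor is nonnegative, $r^*_dF^1_d(L_d)\leq\lambda u_d/\pi_\emptyset$, and $\pi_{[D]}u_d\prod_{e\ne d}F^1_e(A_e)\leq\Lambda_{[D]\setminus\{d\}}(A)$. By \eqref{eq:err} and \eqref{eq:pS}, replacing $np$ by $\tilde N$ changes $m_{[D]}(np,r)$ by at most $C\epsilon n\Lambda(A)+C\tau^2\epsilon^{-1}\prod_d(1+y_d)$. Finally, $\underline{x}\geq(1-\epsilon)x-\tau^2/\epsilon$ for $x\geq0$. Combining these bounds,
\begin{equation}
  \label{eq:cell}
  \hat B(A)\geq n\kappa Q(A)-C(\epsilon+\lambda)n\Lambda(A)-C\tau^2\epsilon^{-1}\prod_d(1+y_d).
\end{equation}

\textit{Step 4: summation.} The sum of $1+y_d$ over the regular intervals of one axis is at most $(\log n+2)/\epsilon$. The last terms of \eqref{eq:cell} thus sum to at most $C\tau^2\epsilon^{-D-1}(\log n)^D\leq C\epsilon k$. The same is true of the terms $8\tau^2/\epsilon$ in \eqref{eq:err}. Using \eqref{eq:inner} and \eqref{eq:outer},
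\[
\Big|\sum_{A\subseteq W}N(A)-k\Big|\leq C\epsilon k,\qquad
\sum_{A\subseteq W}\hat B(A)\geq\left[\kappa\{1-f(k/n)\}-C(\epsilon+\lambda)\right]k.
\]
By hypothesis $\kappa\{1-f(k/n)\}\geq1-\alpha+C_0(\epsilon+\lambda)$, and $\alpha-\alpha_n\leq1/n\leq\epsilon$. For $C_0$ large enough, $W$ is therefore feasible in \eqref{eq:proposed} and contains at least $(1-C_0\epsilon)k$ features.

\section{Proof of Theorem \ref{thm:general}}
Fix a configuration, and let $\hat Q$ put mass $1/n$ at the $T_i$ of each simultaneous signal. Apply Lemma \ref{lem:conc} to all features and to the simultaneous signals. When both conclusions hold, the Cauchy--Schwarz inequality gives
\[
\sum_A|\hat P(A)-P(A)|\leq\frac{\tau}{\sqrt n}\sum_A\{\hat P(A)^{1/2}+P(A)^{1/2}\}\leq\eta,
\]
and likewise for $\hat Q$ and $Q$. The true structure then belongs to $\hat{\mathcal M}$. If \eqref{eq:alt} is feasible, it follows that $\hat Q\hat\phi\geq(1-\alpha_n)\hat P\hat\phi+2\eta$. Given the data, Hoeffding's inequality shows that $R\leq n(\hat P\hat\phi+\eta)$ and that there are at least $n(\hat Q\hat\phi-\eta)$ true discoveries, except with probability $2e^{-2n\eta^2}\leq\alpha/(3n)$. The false discovery proportion is thus at most $\alpha_n$ with probability at least $1-\alpha/n$, which proves validity.

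For the power statement, identify $[-\infty,\infty]$ with $[0,1]$. Both orders are closed under weak convergence. For the likelihood ratio order, the defining inequality passes to the limit for intervals whose endpoints are not atoms of the limits, and any ordered pair of intervals is a pointwise limit of such pairs. The tuples of nulls, signal set and distributions allowed by Assumption \ref{a:order} therefore form a closed subset of a compact metric space. By the portmanteau theorem, the set of structures is weakly compact. The map $M\mapsto(P^M,Q^M)$ is continuous.

Since $f^*(v)<\alpha$, there is a $\phi$ with $P\phi=v$ and $\inf_{M:P^M=P}Q^M\phi>(1-\alpha)v$. All these $Q^M$ are bounded by $P$. Approximating $\phi$ in $L^1(P)$ therefore gives a continuous $0\leq\psi\leq1$ and a $\zeta>0$ such that
\begin{equation}
  \label{eq:slack}
  P\psi>v',\qquad Q^M\psi\geq(1-\alpha)P\psi+\zeta\mbox{ whenever }P^M=P.
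\end{equation}
On each box of the partition, let $\psi_n$ equal the value of $\psi$ at some point of that box.

Fix a sample path without ties along which $\hat P\rightarrow P$ weakly; almost every path has these properties. Suppose that $\psi_n$ violates \eqref{eq:alt} at some $M_n\in\hat{\mathcal M}$ for infinitely many $n$. Pass to a subsequence along which $M_n\rightarrow M$. Each grid interval has marginal mass at most $1/K+1/n+\eta\rightarrow0$ under both $\hat P$ and $P^{M_n}$. For any $t>0$, at most $1/t$ intervals on each axis are longer than $t$. Uniform continuity now gives
\[
\hat P|\psi_n-\psi|\rightarrow0,\qquad P^{M_n}|\psi_n-\psi|\rightarrow0.
\]
As $|P^{M_n}\psi_n-\hat P\psi_n|\leq\eta$, it follows that $P^M\psi=P\psi$. This argument applies to every continuous function, so $P^M=P$. Moreover $Q^{M_n}\leq P^{M_n}$, so $Q^{M_n}\psi_n\rightarrow Q^M\psi$. The violation then gives $Q^M\psi\leq(1-\alpha)P\psi$, contradicting \eqref{eq:slack}.

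Thus $\psi_n$ is eventually feasible, and $\hat P\hat\phi\geq\hat P\psi_n\rightarrow P\psi>v'$. The first part of the proof shows that $\hat{\mathcal M}$ is nonempty with probability tending to one. Hoeffding's inequality for the randomization completes the proof.

\section{Proof of Proposition \ref{prop:tp2}}
Let $\rho=1/\omega$. Then $\log\rho(x,y)$ is the integral of $\partial_x\partial_y\log p$ over $[0,x]\times[0,y]$. So $\rho\geq1$, $\rho=1$ on the axes, and
\[
\partial_x\partial_y\rho=\rho\,(\partial_x\partial_y\log\rho+\partial_x\log\rho\;\partial_y\log\rho)\geq0.
\]
The function $g=\omega p\leq p$ is integrable and factorizes, so it is proportional to the density of some $G_1\otimes G_2$. Furthermore,
\[
p(x,y)=g(x,y)+\int_0^\infty\!\!\int_0^\infty g(x,y)1(x\geq s,\,y\geq t)\,\partial_x\partial_y\rho(s,t)\,ds\,dt.
\]
Conditioning $G_d$ on an upper half-line increases it in the likelihood ratio order. The display therefore defines a structure with nulls $G_d$, in which the first term has $I=\emptyset$ and the second has $I=\{1,2\}$. For this structure $dQ^M=(1-\omega)\,dP$.

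For any other $M$ with $P^M=P$, apply Proposition \ref{prop:two} with $L_1=L_2=[-\infty,t]$ to a bounded box $A$ away from the axes. As $t\downarrow0$, the cross ratio converges to $\int_Ag$. Hence $dQ^M\geq(1-\omega)\,dP$, and the result follows from \eqref{eq:curves}.

\end{document}
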